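\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal cross-polytope hashing with three Hadamard transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{5pt}

\begin{abstract}
We prove that cross-polytope locality-sensitive hashing keeps its optimal performance when the Gaussian matrix is replaced by the pseudo-random rotation $HD_3HD_2HD_1$ used in practice. For every pair of points on the sphere, the two collision probabilities agree up to a factor $1+O(n^{-1/2}\operatorname{polylog} n)$ and an additive error below any prescribed power of $1/n$. This settles a problem raised by Andoni, Indyk, Laarhoven, Razenshteyn and Schmidt in 2015. We also prove that two transforms do not suffice: at every distance in $(0,2)$ there is a pair whose collision probability is then too small by a factor of almost $\sqrt n$.
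\end{abstract}

\maketitle

\section{Introduction}

Finding the points of a large data set that are close to a given query is a basic task in data analysis. In high dimension the standard tool is \emph{locality-sensitive hashing} \cite{IM98}. One looks for a random partition of the space in which near points share a cell with probability at least $p_1$, and far points do so with probability at most $p_2$. A query to a set of $N$ points can then be answered with roughly $N^{\varrho}$ hash evaluations, where $\varrho=\log p_1/\log p_2$.

On the Euclidean sphere a widely used partition is the \emph{cross-polytope hash} of Terasawa and Tanaka \cite{TT07}. For $w\in\R^n$ let $h(w)\in\{\pm e_1,\dots,\pm e_n\}$ record the position and the sign of the coordinate of $w$ with the largest absolute value. Ties may be broken by any rule. Given a random $n\times n$ matrix $A$, the point $x$ is hashed to $h(Ax)$, and the quality of the scheme is determined by the collision probabilities
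$$
p(A;x,y)=\bP\bigl(h(Ax)=h(Ay)\bigr),\qquad x,y\in S^{n-1}.
$$
Andoni, Indyk, Laarhoven, Razenshteyn and Schmidt \cite{AILRS} showed that if $G$ is the standard Gaussian matrix and $\|x-y\|_2=\tau\in(0,2)$, then
\begin{equation}\label{eq:AILRS}
\log\frac1{p(G;x,y)}=\frac{\tau^2}{4-\tau^2}\log n+O_\tau(\log\log n),
\end{equation}
and that the resulting exponent $\varrho$ is asymptotically optimal. Turning this into a guarantee for a usable algorithm raises two issues.

\noindent\underline{\bf Speed.} Applying $G$ takes $n^2$ operations per hash value. The algorithm of \cite{AILRS}, implemented in the FALCONN library, therefore uses
$$
U=HD_3HD_2HD_1
$$
instead. Here $n$ is a power of two, $H$ is the orthogonal Walsh--Hadamard matrix, and $D_1,D_2,D_3$ are diagonal matrices of independent symmetric signs. The matrix $U$ is stored in $3n$ bits and applied in time $O(n\log n)$.

\noindent\underline{\bf Rare events.} A collision depends on all $n$ coordinates of both images, and its probability is polynomially small. For orthogonal points, $p(G;x,y)=1/(2n)$. A central limit theorem with the usual additive error $n^{-1/2}$ cannot identify such a probability. One needs a comparison with a small \emph{relative} error.

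The authors of \cite{AILRS} observed in experiments that $U$ behaves like a fully random matrix for large $n$, and that two factors $HD_i$ are not enough. They left the proof open. Kennedy and Ward \cite{KW17} obtained the optimal exponent for a different fast scheme, based on a fast Johnson--Lindenstrauss map. Bojarski et al.\ \cite{Boj17} compared $U$ itself with a Gaussian matrix, but with additive errors that are much larger than $1/n$. Gaussian approximations for one coordinate, or a bounded number of coordinates, of an iterated Hadamard transform were obtained in \cite{BB26,Yu16,ZM26}. To the best of our knowledge, not even the leading term in \eqref{eq:AILRS} was known for $U$.

\begin{framed}
We show that, for all pairs of points, $U$ reproduces the Gaussian collision probability with a vanishing relative error, down to any polynomial scale. With two factors $HD_i$, even the exponent in \eqref{eq:AILRS} is wrong.
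\end{framed}

Our main result is the following.

\begin{Theorem}\label{thm:main}
For every $\zeta\ge1$ there are constants $C$ and $n_0$ such that, for every power of two $n\ge n_0$ and all $x,y\in S^{n-1}$,
$$
\bigl|p(U;x,y)-p(G;x,y)\bigr|\le\frac{(\log n)^C}{\sqrt n}\,p(G;x,y)+n^{-\zeta}.
$$
\end{Theorem}

In particular, $p(U;x,y)/p(G;x,y)\to1$ at every fixed distance $\tau<2$. If `near' means distance at most $\tau_1$ and `far' means distance at least $\tau_2$, where $0<\tau_1<\tau_2<2$, then hashing with $U$ has exponent
\begin{equation}\label{eq:exponent}
\varrho=\frac{\tau_1^2(4-\tau_2^2)}{\tau_2^2(4-\tau_1^2)}+O\Bigl(\frac{\log\log n}{\log n}\Bigr).
\end{equation}
For $\tau_2=\sqrt2$ and $\tau_1=\sqrt2/c$, the limit is the optimal value $1/(2c^2-1)$.

\begin{Remark}
Some additive term is needed. A unit vector has a coordinate of size at least $n^{-1/2}$, and $U$ is orthogonal. Hence $p(U;x,y)=0$ whenever $\|x+y\|_2<2/\sqrt n$, while $p(G;x,y)>0$ unless $y=-x$.
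\end{Remark}

The number of transforms in Theorem~\ref{thm:main} cannot be lowered to two.

\begin{Theorem}\label{thm:two}
For every $\rho\in(-1,1)$ there are constants $C$ and $n_0$ such that, for every power of two $n\ge n_0$, there are $x,y\in S^{n-1}$ with $\inr{x,y}=\rho$ and
$$
p(HD_2HD_1;x,y)\le\frac{(\log n)^C}{\sqrt n}\,p(G;x,y).
$$
\end{Theorem}

The proofs build on an idea from the work of Dirksen and Mendelson on one-bit compressed sensing \cite{DM18}. They measure the Gaussian behaviour of a random circulant matrix through $\|\cdot\|_{[J]}$, the Euclidean norm of the $J$ largest coordinates. Their \emph{growth property} is an upper bound on this norm. It rests on two facts: the typical size of the norm, of order $\sqrt{J\log(en/J)}$, can be bounded without independence of the coordinates, and its fluctuations are bounded independently of $J$.

We use this mechanism from below, and with the sharp constant. The obstacle to a relative estimate is the event that \emph{all} coordinates of $\sqrt n\,Ux$ stay well below $\sqrt{2\log n}$, since collisions are then much easier to produce. Neither Gaussian approximation nor concentration of the maximum shows that this event is rare enough. Concentration of $\|\cdot\|_{[J]}$ for $J\approx\log^2n$ shows that its probability is below any power of $1/n$. Once it is excluded, a collision is a moderate deviation of a single coordinate. We remove that deviation by Cram\'er's exponential change of measure, and apply a high-dimensional central limit theorem to what remains.

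Section~\ref{sec:analysis} analyzes the last transform under a deterministic regularity assumption on its input. Section~\ref{sec:properties} shows that the first two transforms provide that regularity, which proves Theorem~\ref{thm:main}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}. In Section~\ref{sec:ext} we treat the joint law of the top coordinates of several points, and show that many hash functions can share $D_1$ and $D_2$.

\subsection{Notation}
We identify $[n]$ with the group $\mathbb F_2^{\log_2n}$ and put $\chi_a(j)=(-1)^{a\cdot j}$, so that $H_{aj}=n^{-1/2}\chi_a(j)$ and $\chi_a\chi_b=\chi_{a+b}$. Throughout,
$$
L=\sqrt{\log n}.
$$
For a real vector $w$, let $w_1^*\ge w_2^*\ge\cdots$ be the absolute values of its coordinates, and set $\|w\|_{[J]}=(\sum_{i\le J}(w_i^*)^2)^{1/2}$. We also write $|\cdot|$ for the Euclidean norm. If $z=(z_a)_{a\in I}$ has blocks $z_a\in\R^q$, then $\|z\|_\infty=\max_a|z_a|$ and $z_S=(z_a)_{a\in S}$. The sum of the absolute values of all entries of the tensor $\nabla^iF$ is denoted by $\|\nabla^iF\|_1$.

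The constants $c,C>0$ may change from line to line. They depend only on the fixed parameters, such as $k,r,R,\zeta$ below, and $n$ is always large in terms of those parameters.

\section{Analysis of the hash function}\label{sec:analysis}

Fix integers $1\le q\le k$ and $r\ge1$, and a set $I\subset[n]$ of cardinality $m\ge r$. For Theorem~\ref{thm:main} only $k=2$, $r=1$ and $I=[n]$ are needed, but the general case has the same proof. Given $v_1,\dots,v_n\in\R^q$ and independent symmetric signs $\eps_j$, define $Z=(Z_a)_{a\in I}$ by
$$
Z_a=\sum_{j=1}^n\eps_j\chi_a(j)v_j .
$$
We compare $Z$ with a standard Gaussian vector $g=(g_a)_{a\in I}$ in $(\R^q)^I$.

\begin{Definition}\label{def:regular}
The sequence $(v_j)$ is $\Delta$-regular on $I$ if
$$
\sum_jv_jv_j^T=\Id,\qquad \max_j|v_j|\le\Delta,\qquad
\Bigl\|\sum_j\chi_{a+b}(j)v_jv_j^T\Bigr\|_{\rm op}\le\Delta\quad\text{for all distinct }a,b\in I.
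$$
\end{Definition}

The first two conditions force $\Delta\ge n^{-1/2}$. In this section we always assume that $(v_j)$ is $\Delta$-regular on $I$ and that $\Delta\le L^{-8}$.

Let $x_1,\dots,x_k\in\R^q$ be unit vectors. For $z\in(\R^q)^I$, let $\bh(z)$ list, for each $i\le k$, the positions and signs of the $r$ largest coordinates in absolute value of $(\inr{x_i,z_a})_{a\in I}$, in decreasing order. A \emph{pattern} is an array
$$
\omega=(a_{il},s_{il})_{i\le k,\,l\le r},
$$
where $s_{il}=\pm1$ and, for each $i$, the indices $a_{i1},\dots,a_{ir}\in I$ are distinct. Given $\omega$, let $S$ be the set of all the $a_{il}$ and put $\phi_{il}(z)=s_{il}\inr{x_i,z_{a_{il}}}$. For $t\ge0$, let $K(t)\subset(\R^q)^I$ be defined by the linear inequalities
\begin{equation}\label{eq:K}
\phi_{i1}(z)\ge\dots\ge\phi_{ir}(z)\ge t,\qquad
\phi_{ir}(z)\ge\pm\inr{x_i,z_a}\quad\text{for }a\in I\setminus\{a_{i1},\dots,a_{ir}\},
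\end{equation}
for all $i\le k$. Let $K^\circ(t)$ be defined by the corresponding strict inequalities. Let $K_S(t)\subset(\R^q)^S$ be defined by those inequalities in \eqref{eq:K} that involve only $z_S$. We call $\omega$ \emph{$R$-admissible} if $K_S(1)$ contains a Euclidean ball of radius $1$ whose centre has norm at most $R$.

\begin{Theorem}\label{thm:general}
There are constants $C,n_0$, depending only on $k,r,R$, such that for $n\ge n_0$ and every $R$-admissible pattern $\omega$,
$$
\bigl|\bP(\bh(Z)=\omega)-\bP(\bh(g)=\omega)\bigr|\le\Delta(\log n)^C\,\bP(\bh(g)=\omega).
$$
Moreover, $\bP(\bh(g)=\omega)\ge n^{-R^2-1}$.
\end{Theorem}

\subsection{Decomposition of the error}
Let $\vartheta$ be the point of $K_S(1)$ nearest to the origin, so that $|\vartheta|\le R$. Define $t_0,t_1\ge0$ by
$$
t_0^2=\max\{2\log m-C_0\log\log n,\,0\},\qquad t_1^2=2\log(4km),
$$
and note that $t_1^2-t_0^2\le C\log\log n$. Theorem~\ref{thm:general} follows from three estimates. The first is that for every $\zeta\ge 1$ one can choose $C_0$ so that, for every unit vector $x\in\R^q$,
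\begin{framed}
\begin{equation}\label{eq:tail}
\bP(X_r^*<t_0)\le n^{-\zeta}\quad\text{both for }X=(\inr{x,Z_a})_{a\in I}\text{ and for }X=(\inr{x,g_a})_{a\in I}.
\end{equation}
\end{framed}
\noindent The second is that for $K=K(t_0)$ and for $K=K^\circ(t_0)$,
\begin{framed}
\begin{equation}\label{eq:compare}
\bigl|\bP(Z\in K)-\bP(g\in K)\bigr|\le C\Delta L^7\exp(-t_0^2|\vartheta|^2/2).
\end{equation}
\end{framed}
\noindent The third is
\begin{framed}
\begin{equation}\label{eq:lower}
\bP(\bh(g)=\omega)\ge cL^{-k^2r}\exp(-t_1^2|\vartheta|^2/2).
\end{equation}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Whatever the rule for ties,
$$
K^\circ(t_0)\subset\{\bh=\omega\}\subset K(0).
$$
On $K(0)$, the value $\phi_{ir}(z)$ is the $r$-th largest of the numbers $|\inr{x_i,z_a}|$. Thus \eqref{eq:tail} gives
$$
\bP(Z\in K^\circ(t_0))\le\bP(\bh(Z)=\omega)\le\bP(Z\in K(t_0))+kn^{-\zeta},
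$$
and the same holds for $g$. The sets $K(t_0)$ and $K^\circ(t_0)$ have equal Gaussian measure. By \eqref{eq:compare},
$$
\bigl|\bP(\bh(Z)=\omega)-\bP(\bh(g)=\omega)\bigr|\le C\Delta L^7\exp(-t_0^2|\vartheta|^2/2)+kn^{-\zeta}.
$$
Since $\exp((t_1^2-t_0^2)|\vartheta|^2/2)\le(\log n)^C$, the first term has the required size by \eqref{eq:lower}. Also, \eqref{eq:lower} gives
$$
\bP(\bh(g)=\omega)\ge cL^{-k^2r}(4kn)^{-R^2}\ge n^{-R^2-1}.
$$
As $\Delta\ge n^{-1/2}$, the choice $\zeta=R^2+2$ takes care of the second term.
\end{proof}

\subsection{Gaussian approximation on star polytopes}
Both \eqref{eq:tail} and \eqref{eq:compare} use an additive central limit theorem for sets shaped like \eqref{eq:K}. Let $S\subset I$ be a possibly empty set with $|S|\le kr$. Let $\ell_1,\dots,\ell_M$, $M\le n^2$, be linear functionals of Euclidean norm one on $(\R^q)^I$, each depending only on $z_S$ and on at most one other block. We call the sets
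$$
Q_\beta=\{z:\ \ell_i(z)\le\beta_i\text{ for all }i\le M\},\qquad\beta\in\R^M,
$$
\emph{star polytopes} with centre $S$. Note that $|\ell_i(z)|\le C\|z\|_\infty$. For $u>0$, let $\beta\pm u$ denote the shift of every coordinate of $\beta$ by $\pm u$, and put $\partial_\beta(u)=Q_{\beta+u}\setminus Q_{\beta-u}$.

Nazarov's inequality \cite{Naz03} (see \cite[Lemma A.1]{CCK17}) states that a centred Gaussian vector $Y\in\R^M$ with unit variances satisfies $\bP(Y\le\beta+u)-\bP(Y\le\beta)\le Cu\sqrt{\log(eM)}$, where the inequalities are coordinatewise. Hence
\begin{equation}\label{eq:nazarov}
\bP(g\in\partial_\beta(u))\le CuL.
\end{equation}

\begin{Theorem}\label{thm:clt}
Let $\delta\ge n^{-1/2}$ and $W=\sum_{j=1}^n\xi_jw_j$. Here the $\xi_j$ are independent and centred with $|\xi_j|\le2$, and the vectors $w_j\in(\R^q)^I$ satisfy $\|w_j\|_\infty\le\delta$ and $\sum_j\|w_j\|_\infty^2\le q$. If all entries of $\operatorname{Cov}(W)-\Id$ are at most $\delta$ in absolute value, then
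$$
\sup_\beta\bigl|\bP(W\in Q_\beta)-\bP(g\in Q_\beta)\bigr|\le C\delta L^7 .
$$
\end{Theorem}

The proof follows G\"otze's form of Stein's method \cite{Got91}, as adapted to rectangles in \cite{CCK23,FK21}. The required derivative bound goes back to Bentkus \cite{Ben90} in the case of rectangles. It extends to star polytopes because they become product sets once $z_S$ is fixed.

\begin{Lemma}\label{lem:derivative}
Let $F_\sigma(z)=\bP(z+\sigma g\in Q_\beta)$, where $1/n\le\sigma\le1$. For $i=2,3$,
$$
\|\nabla^iF_\sigma(z)\|_1\le C(L/\sigma)^i\,\IND_{\{z\in\partial_\beta(C\sigma L)\}}+1/n .
$$
\end{Lemma}

\begin{proof}
Each partial derivative of order $i$ has the form $\sigma^{-i}\E[\IND_{\{z+\sigma g\in Q_\beta\}}P(g)]$, where $P$ is a Hermite polynomial with $\E P(g)=0$ and $\E P(g)^2\le6$. If $z\notin\partial_\beta(C\sigma L)$, then the event $\{z+\sigma g\in Q_\beta\}$ or its complement has probability at most $n^{2-C^2/2}$. There are at most $(qn)^3$ derivatives, so for large $C$ the Cauchy--Schwarz inequality gives $\|\nabla^iF_\sigma(z)\|_1\le1/n$.

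It remains to prove the bound $C(L/\sigma)^i$ for all $z$. Let $A\subset(\R^q)^S$ be defined by the constraints that involve only $z_S$. For $y\in A$, the section of $Q_\beta$ at $z_S=y$ is a product of sets $B_a(y)\subset\R^q$, $a\in I\setminus S$. If $\varphi_\sigma$ is the density of $\sigma g_S$, then
$$
F_\sigma(z)=\int_A\varphi_\sigma(y-z_S)\prod_{a\in I\setminus S}(1-p_a)\,dy,\qquad p_a=\bP\bigl(z_a+\sigma g_a\notin B_a(y)\bigr).
$$
When $S$ is empty there is no integral. Derivatives in the boundedly many coordinates of $z_S$ fall on $\varphi_\sigma$, whose derivatives of order $j\le 3$ have integral at most $C\sigma^{-j}$ in absolute value.

Now fix $y$ and $1\le j\le3$. A derivative of order $j$ of $p_a$ in $z_a$ is at most
$$
C\sigma^{-j}\,\E\bigl[\IND_{\{z_a+\sigma g_a\notin B_a(y)\}}(1+|g_a|)^j\bigr]\le C(L/\sigma)^j(p_a+1/n)
$$
in absolute value, as one sees by splitting according to whether $|g_a|\le CL$. Put $\lambda=\sum_ap_a$. A derivative of order $j$ of the product affects at most $j$ factors, and the other factors multiply to at most $e^{3-\lambda}$. The absolute values of these derivatives therefore sum to at most
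$$
C(L/\sigma)^j(1+\lambda)^je^{3-\lambda}\le C(L/\sigma)^j.
$$
Combining the two kinds of derivatives proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Denote the supremum by $\mathcal D$. Fix $\beta$, write $\alpha=\sqrt{1-\sigma^2}$, and set
$$
\psi(\sigma)=\E F_\sigma(\alpha W)=\bP(\alpha W+\sigma g\in Q_\beta),
$$
with $g$ independent of $W$. Then $\psi(1)=\bP(g\in Q_\beta)$. By the heat equation, for $0<\sigma<1$,
$$
\psi'(\sigma)=\sigma\,\E\operatorname{tr}\nabla^2F_\sigma(\alpha W)-\frac\sigma\alpha\,\E\inr{W,\nabla F_\sigma(\alpha W)}.
$$
Put $T=\E\sup_{\|y\|_\infty\le2\delta}\|\nabla^3F_\sigma(\alpha W+y)\|_1$. Expand $\nabla F_\sigma$ around $\alpha(W-\xi_jw_j)$, which is independent of $\xi_j$, and then move the argument of the Hessian back to $\alpha W$. This gives
$$
\Bigl|\E\,\xi_j\inr{w_j,\nabla F_\sigma(\alpha W)}-\alpha\,\E\xi_j^2\cdot\E\inr{w_j,\nabla^2F_\sigma(\alpha W)w_j}\Bigr|\le C\alpha^2\|w_j\|_\infty^3T .
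$$
We have $\sum_j\E\xi_j^2\,w_jw_j^T=\operatorname{Cov}(W)$ and $\sum_j\|w_j\|_\infty^3\le q\delta$. Summing over $j$,
$$
|\psi'(\sigma)|\le C\sigma\delta\bigl(\E\|\nabla^2F_\sigma(\alpha W)\|_1+T\bigr).
$$

Let $\sigma\ge\delta$. A perturbation with $\|y\|_\infty\le2\delta$ changes each $\ell_i$ by at most $C\sigma$. Moreover,
$$
\bP\bigl(\alpha W\in\partial_\beta(C\sigma L)\bigr)\le C\sigma L^2+2\mathcal D .
$$
For $\sigma\ge1/2$ this is trivial. For $\sigma\le1/2$ it follows from \eqref{eq:nazarov}, since $\alpha^{-1}Q_\beta=Q_{\beta/\alpha}$. Lemma~\ref{lem:derivative} now gives
$$
|\psi'(\sigma)|\le C\delta L^3\bigl(L^2/\sigma+\mathcal D/\sigma^2\bigr).
$$
Integrating, for $\delta\le\sigma\le1/2$ and every $\beta$,
\begin{equation}\label{eq:smoothed}
\bigl|\bP(\alpha W+\sigma g\in Q_\beta)-\bP(g\in Q_\beta)\bigr|\le C\delta L^7+C\delta L^3\mathcal D/\sigma=:\mathcal E .
\end{equation}

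To remove the smoothing, take $u=C\sigma L$ so that $\bP(\max_i|\ell_i(\sigma g)|>u)\le1/n$. The vector $g$ has the law of $\alpha g'+\sigma g$, where $g'$ is an independent copy. Hence
\begin{align*}
\bP(W\in Q_\beta)&\le\bP(\alpha W+\sigma g\in Q_{\alpha\beta+u})+1/n\le\bP(g\in Q_{\alpha\beta+u})+\mathcal E+1/n\\
&\le\bP(g'\in Q_{\beta+2u/\alpha})+\mathcal E+2/n\le\bP(g\in Q_\beta)+\mathcal E+C\sigma L^2 .
\end{align*}
Shifting by $-u$ gives the matching lower bound. Thus, for a constant $C_1\ge1$,
$$
\mathcal D\le C\sigma L^2+C\delta L^7+C_1\delta L^3\mathcal D/\sigma .
$$
Choose $\sigma=2C_1\delta L^3$ and absorb the last term. If this value exceeds $1/2$, the theorem is trivial.
\end{proof}

By regularity, Theorem~\ref{thm:clt} applies to $W=Z$, with $\delta=\Delta$ and
\begin{equation}\label{eq:wj}
w_j=(\chi_a(j)v_j)_{a\in I}.
\end{equation}

\subsection{Proof of \eqref{eq:tail}}
The following is the lower counterpart of the growth property of \cite{DM18}.

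\begin{Theorem}\label{thm:growth}
Let $m\ge\log^4n$ and $J=\lceil\log^2n\rceil$, and let $X$ be either of the vectors in \eqref{eq:tail}. For every $\zeta\ge1$ there is a constant $C$ such that, with probability at least $1-n^{-\zeta}$,
$$
\|X\|_{[J]}^2\ge J\,(2\log m-C\log\log n).
$$
\end{Theorem}

\begin{proof}
We first bound the median. Choose $2J$ disjoint subsets of $I$, each of size $m'=\lfloor m/(2J)\rfloor$, and define $t>0$ by $t^2=2\log m'-2\log\log n$. A standard Gaussian variable exceeds $t$ in absolute value with probability at least $ce^{-t^2/2}/L=cL/m'$. In the Gaussian case, all coordinates in a given subset therefore lie in $[-t,t]$ with probability at most $e^{-cL}$.

That event is a star polytope with empty centre. By Theorem~\ref{thm:clt}, its probability for $Z$ is at most $e^{-cL}+C\Delta L^7\le1/8$. By Markov's inequality, with probability at least $3/4$ there are $J$ subsets that contain a coordinate with $|X_a|>t$. So any median of $\|X\|_{[J]}$ is at least $\sqrt J\,t$.

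We turn to the fluctuations. One has $\|X\|_{[J]}=\sup_b\inr{b,X}$, where $b$ runs over the $J$-sparse unit vectors in $\R^I$. For $X=(\inr{x,Z_a})_{a\in I}$, each $\inr{b,X}$ is a linear function of $(\eps_j)$. By regularity, its coefficient vector has squared norm
$$
\sum_{a,a'\in I}b_ab_{a'}\sum_j\chi_{a+a'}(j)\inr{x,v_j}^2\le1+\Delta\|b\|_1^2\le1+\Delta J\le2 .
$$
Thus $\|X\|_{[J]}$ is a convex, $\sqrt2$-Lipschitz function of the signs. By Talagrand's inequality \cite{Tal88}, it deviates from its median by more than $u$ with probability at most $4e^{-cu^2}$. In the Gaussian case the same follows from Gaussian concentration.

Hence $\|X\|_{[J]}\ge\sqrt J\,t-CL$ with probability at least $1-n^{-\zeta}$. Since $t\le2L$ and $\sqrt J\ge L^2$, this implies $\|X\|_{[J]}^2\ge J(t^2-C)$. Finally, $t^2\ge2\log m-C\log\log n$.
\end{proof}

To deduce \eqref{eq:tail}, take $C_0\ge8$. If $m<\log^4n$, then $t_0=0$ and there is nothing to prove. Otherwise, Hoeffding's inequality (or the Gaussian tail bound) gives $(X_1^*)^2\le C\log n$ with probability at least $1-n^{-\zeta-1}$. Since
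$$
J(X_r^*)^2\ge\|X\|_{[J]}^2-(r-1)(X_1^*)^2,
$$
the estimate \eqref{eq:tail} follows from Theorem~\ref{thm:growth}, applied with $\zeta+1$, once $C_0$ is large enough. \qed

\subsection{Proof of \eqref{eq:compare}}
Set $\theta=t_0\vartheta$, extended by zero outside $S$. Then $|\theta|\le CL$. If $t_0>0$, then $\theta$ is the point of the convex set $K_S(t_0)=t_0K_S(1)$ nearest to the origin. If $t_0=0$, then $\theta=0$. In both cases $K(t_0)$ is a star polytope with centre $S$, contained in
\begin{equation}\label{eq:halfspace}
\{z:\ \inr{\theta,z-\theta}\ge0\}.
\end{equation}
We prove \eqref{eq:compare} for every star polytope $K$ with centre $S$ that has fewer than $n^2$ constraints and lies in \eqref{eq:halfspace}. This also covers $K^\circ(t_0)$, which is an increasing union of such sets.

Let $w_j$ be as in \eqref{eq:wj} and put $\lambda_j=\inr{\theta,w_j}$. Then $\inr{\theta,Z}=\sum_j\eps_j\lambda_j$ and $|\lambda_j|\le CL|v_j|$. Define a probability measure $\bP_\theta$ by
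$$
\frac{d\bP_\theta}{d\bP}=\exp(\inr{\theta,Z}-\Lambda),\qquad\Lambda=\sum_j\log\cosh\lambda_j .
$$
Regularity gives $\sum_j\lambda_j^2=|\theta|^2+O(\Delta L^2)$ and $\sum_j|v_j|^4\le q\Delta^2$. As $\log\cosh\lambda=\lambda^2/2+O(\lambda^4)$ and $\Delta L^2\le1$,
\begin{equation}\label{eq:Lambda}
\Lambda=|\theta|^2/2+O(\Delta L^2).
\end{equation}

Under $\bP_\theta$ the signs are independent, with means $\tanh\lambda_j$. Write
$$
Z-\theta=W+\mu,\qquad W=\sum_j(\eps_j-\tanh\lambda_j)w_j,\qquad\mu=\sum_j\tanh(\lambda_j)w_j-\theta .
$$
The $a$-th block of $\sum_j\lambda_jw_j$ is
$$
\sum_{b\in S}\Bigl(\sum_j\chi_{a+b}(j)v_jv_j^T\Bigr)\theta_b=\theta_a+O(\Delta L).
$$
Using $|\tanh\lambda-\lambda|\le|\lambda|^3$, we get $\|\mu\|_\infty\le C\Delta L+CL^3\Delta^2\le C\Delta L$. The covariance of $W$ under $\bP_\theta$ is $\sum_j(1-\tanh^2\lambda_j)w_jw_j^T$. Its entries differ from those of $\Id$ by at most $\Delta+CL^2\Delta^2\le C\Delta$.

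We may therefore apply Theorem~\ref{thm:clt} to $W$, and use \eqref{eq:nazarov} to account for the shift $\mu$. For every star polytope $Q$ with centre $S$, this yields
\begin{equation}\label{eq:tilted}
\bigl|\bP_\theta(Z\in Q)-\bP(g+\theta\in Q)\bigr|\le C\Delta L^7 .
\end{equation}

Since $K$ lies in \eqref{eq:halfspace},
$$
\bP(Z\in K)=e^{\Lambda-|\theta|^2}\,\E_\theta\bigl[\IND_{\{Z\in K\}}e^{-\inr{\theta,Z-\theta}}\bigr]
=e^{\Lambda-|\theta|^2}\int_0^\infty e^{-s}\,\bP_\theta(Z\in K^s)\,ds,
$$
where $K^s=K\cap\{z:\inr{\theta,z-\theta}\le s\}$. In the same way,
$$
\bP(g\in K)=e^{-|\theta|^2/2}\int_0^\infty e^{-s}\,\bP(g+\theta\in K^s)\,ds .
$$
The added constraint involves only $z_S$, so $K^s$ is a star polytope with centre $S$. Now \eqref{eq:Lambda} and \eqref{eq:tilted} give \eqref{eq:compare}. \qed

\subsection{Proof of \eqref{eq:lower}}
By the choice of $t_1$ and the union bound, with probability at least $1/2$ one has $|\inr{x_i,g_a}|\le t_1$ for all $i\le k$ and $a\in I\setminus S$. This event is independent of $g_S$. If it occurs and $g_S\in K_S(t_1)$, then $g\in K(t_1)$, and so $\bh(g)=\omega$ almost surely. Thus
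$$
\bP(\bh(g)=\omega)\ge\tfrac12\,\bP(g_S\in K_S(t_1)).
$$
Let $B\subset K_S(1)$ be the ball provided by admissibility. The set $K_S(0)$ is a cone containing $B$, and $K_S(t_1)+K_S(0)\subset K_S(t_1)$. Hence $K_S(t_1)$ contains the ball $t_1\vartheta+t_1^{-1}B$. As $1\le t_1\le CL$ and $q|S|\le k^2r$, that ball has volume at least $cL^{-k^2r}$, and its points satisfy
$$
|z|^2\le t_1^2|\vartheta|^2+2R(R+1)+(R+1)^2 .
$$
Integrating the Gaussian density over it proves \eqref{eq:lower}. \qed

\section{Properties of $HD_2HD_1$}\label{sec:properties}

Let $V\subset\R^n$ be a subspace of dimension $q\le k$, identified isometrically with $\R^q$. Define $v_j\in V$ by
\begin{equation}\label{eq:vj}
\inr{x,v_j}=(HD_2HD_1x)_j\qquad\text{for all }x\in V .
\end{equation}
If $(\eps_j)$ is the diagonal of $D_3$, then $\sqrt n\,(Ux)_a=\inr{x,Z_a}$ for $x\in V$. Likewise $(Gx)_a=\inr{x,g_a}$, where $g_a$ is the projection of the $a$-th row of $G$ onto $V$. To use Section~\ref{sec:analysis} conditionally on $D_1$ and $D_2$, it remains to check regularity.

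The argument is standard. The flattening effect of $HD$ is due to Ailon and Chazelle \cite{AC09}, and the use of a further transform to decorrelate coordinates appears in \cite{BB26,Boj17,Yu16}.

\begin{Lemma}\label{lem:regular}
For $u\ge\log n$, with probability at least $1-e^{-u}$ the sequence \eqref{eq:vj} is $(Cu/\sqrt n)$-regular on $[n]$, where $C$ depends only on $k$.
\end{Lemma}

\begin{proof}
The first condition in Definition~\ref{def:regular} holds by orthogonality. Fix a unit vector $x\in V$ and $s\ge1$, and put $w=HD_1x$ and $w'=HD_2w$. By Hoeffding's inequality, $\|w\|_\infty$ and $\|w'\|_\infty$ are at most $\sqrt{s/n}$, outside an event of probability $4ne^{-s/2}$.

Let $(\eps'_l)$ be the diagonal of $D_2$. By the orthogonality of characters, for $b\ne0$,
$$
\sum_j\chi_b(j)(w_j')^2=\sum_l\eps'_l\eps'_{l+b}w_lw_{l+b}=2\sum_{\{l,l+b\}}\eps'_l\eps'_{l+b}w_lw_{l+b}.
$$
The last sum runs over $n/2$ disjoint pairs, so its signs are independent. The squares of the coefficients $2w_lw_{l+b}$ add up to at most $2\|w\|_\infty^2$. If $\|w\|_\infty^2\le s/n$, the expression therefore exceeds $s/\sqrt n$ in absolute value with $D_2$-probability at most $2e^{-s/4}$.

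Thus, outside an event of probability $6ne^{-s/4}$,
$$
\max_j|\inr{x,v_j}|\le\frac s{\sqrt n}\qquad\text{and}\qquad\max_{b\ne0}\Bigl|\sum_j\chi_b(j)\inr{x,v_j}^2\Bigr|\le\frac s{\sqrt n}.
$$
Apply this to a $1/4$-net of the unit sphere of $V$ with at most $9^k$ points. Passing from the net to the sphere costs a factor $2$, and the choice $s=Cu$ completes the proof.
\end{proof}

We now prove a conditional form of the main result.

\begin{Theorem}\label{thm:conditional}
For every $\zeta\ge1$ there are constants $C,n_0$ such that the following holds. Let $n\ge n_0$, $\log n\le u\le\sqrt n/(\log n)^C$ and $x,y\in S^{n-1}$. With probability at least $1-e^{-u}$ with respect to $(D_1,D_2)$,
\begin{equation}\label{eq:conditional}
\bigl|\bP_{D_3}\bigl(h(Ux)=h(Uy)\bigr)-p(G;x,y)\bigr|\le\frac{u(\log n)^C}{\sqrt n}\,p(G;x,y)+n^{-\zeta}.
\end{equation}
\end{Theorem}

\begin{proof}
Let $V={\rm span}\{x,y\}$, $k=2$, $r=1$, $I=[n]$ and $\rho=\inr{x,y}$. Condition on $D_1,D_2$ in the event of Lemma~\ref{lem:regular}. The upper bound on $u$ ensures that $\Delta\le L^{-8}$.

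Apply \eqref{eq:tail} with $\zeta+1$ in place of $\zeta$. Outside an event of probability $2n^{-\zeta-1}$, a collision forces $|\inr{x+y,Z_a}|\ge2t_0$ for some $a$. The same is true for $g$. Since $\|x+y\|_2^2=2(1+\rho)$, both collision probabilities are at most
\begin{equation}\label{eq:upper}
2n\exp\Bigl(-\frac{t_0^2}{1+\rho}\Bigr)+2n^{-\zeta-1},
\end{equation}
where the first term is zero if $\rho=-1$. For large $n$ we have $t_0^2\ge\log n$. If $1+\rho\le1/(\zeta+2)$, then \eqref{eq:upper} is at most $n^{-\zeta}$, and \eqref{eq:conditional} follows.

Suppose that $1+\rho>1/(\zeta+2)$. The collision event is the disjoint union of the $2n$ patterns in which both points are hashed to $se_a$, for $a\in[n]$ and $s=\pm1$. For such a pattern, $S=\{a\}$ and
$$
K_S(1)=\{z\in V:\ s\inr{x,z}\ge1,\ s\inr{y,z}\ge1\}.
$$
This set contains the unit ball centred at $2s(x+y)/(1+\rho)$. So the pattern is $R$-admissible with $R=\sqrt{8(\zeta+2)}$. Summing the estimate of Theorem~\ref{thm:general} over the $2n$ patterns gives \eqref{eq:conditional}.
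\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:conditional} with $\zeta+1$ in place of $\zeta$ and with $u=(\zeta+1)\log n$, and integrate over $(D_1,D_2)$.
\end{proof}

For the collision patterns one has $\vartheta=s(x+y)/(1+\rho)$, and so $|\vartheta|^2=2/(1+\rho)$. Therefore \eqref{eq:lower} and \eqref{eq:upper} show that, uniformly for $\rho$ bounded away from $-1$,
\begin{equation}\label{eq:size}
(\log n)^{-C}\,n^{-\frac{1-\rho}{1+\rho}}\le p(G;x,y)\le(\log n)^C\,n^{-\frac{1-\rho}{1+\rho}} .
\end{equation}
This is \eqref{eq:AILRS}, because $(1-\rho)/(1+\rho)=\tau^2/(4-\tau^2)$. Together with Theorem~\ref{thm:main}, and with \eqref{eq:upper} for nearly antipodal pairs, it yields \eqref{eq:exponent}.

\section{Proof that two transforms do not suffice}\label{sec:two}

We exhibit two points whose images under $HD_2HD_1$ are always, up to sign, translates of one another on the group $[n]$. Such points can collide only through a tie.

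\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose $\alpha$ with $\sin2\alpha=\rho$, fix a nonzero group element $b$, and set
$$
x=\cos\alpha\,e_0+\sin\alpha\,e_b,\qquad y=\sin\alpha\,e_0+\cos\alpha\,e_b .
$$
Then $\inr{x,y}=\rho$. Condition on $D_1$, and let $\eta_0,\eta_b$ be its diagonal entries at $0$ and $b$. Put $X=\sqrt n\,HD_2HD_1x$ and $Y=\sqrt n\,HD_2HD_1y$. One has
$$
v_j:=(HD_1x)_j=\frac{\eta_0\cos\alpha+\eta_b\chi_b(j)\sin\alpha}{\sqrt n},\qquad(HD_1y)_j=\eta_0\eta_b\chi_b(j)v_j .
$$
It follows that $Y_a=\eta_0\eta_bX_{a+b}$ for all $a$, and in particular $\|X\|_\infty=\|Y\|_\infty$. A collision at position $a$ therefore implies that $X_a=Y_a=\pm\|X\|_\infty$.

Let $I$ be a subgroup of index two that does not contain $b$. Since $v_j^2=(1+\eta_0\eta_b\rho\chi_b(j))/n$, the scalar sequence $(v_j)$ is $\sqrt{2/n}$-regular on $I$. Apply \eqref{eq:tail} with $q=r=1$, $m=n/2$ and the signs of $D_2$. It gives $\|X\|_\infty\ge t_0$ with probability at least $1-n^{-\zeta}$. Hence the conditional collision probability is at most
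$$
n^{-\zeta}+\sum_a\bP\bigl(X_a-Y_a=0,\ |X_a+Y_a|\ge2t_0\bigr).
$$

Next, observe that
$$
(HD_1(x\pm y))_j=\frac{(\cos\alpha\pm\sin\alpha)(\eta_0\pm\eta_b\chi_b(j))}{\sqrt n}.
$$
These two vectors are supported on complementary halves of $[n]$, so $X_a-Y_a$ and $X_a+Y_a$ are independent. The first variable is a nonzero multiple of a sum of $n/2$ independent signs, and vanishes with probability at most $C/\sqrt n$. By Hoeffding's inequality, the second is at least $2t_0$ in absolute value with probability at most $2\exp(-t_0^2/(1+\rho))$. Therefore
$$
p(HD_2HD_1;x,y)\le n^{-\zeta}+\frac{(\log n)^C}{\sqrt n}\,n^{-\frac{1-\rho}{1+\rho}} .
$$
Take $\zeta=2/(1+\rho)$ and compare with \eqref{eq:size}.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Several points, several probes and partial cross-polytopes}
The implementation in \cite{AILRS} also uses hashes that read only some of the coordinates, and it probes cells that correspond to the second largest coordinate, the third largest, and so on. For $I\subset[n]$, let $h_{I,r}(w)$ be the ordered list of positions and signs of the $r$ largest coordinates of $(w_a)_{a\in I}$ in absolute value. For well-conditioned tuples of points, every individual outcome has asymptotically its Gaussian probability.

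\begin{Theorem}\label{thm:joint}
For $k,r\ge1$ and $\kappa>0$ there are constants $C,n_0$ such that the following holds for every power of two $n\ge n_0$. Let $x_1,\dots,x_k\in S^{n-1}$ have a Gram matrix whose eigenvalues are at least $\kappa$, and let $|I|\ge r$. Then for every pattern $\omega$,
$$
\left|\frac{\bP\bigl((h_{I,r}(Ux_i))_{i\le k}=\omega\bigr)}{\bP\bigl((h_{I,r}(Gx_i))_{i\le k}=\omega\bigr)}-1\right|\le\frac{(\log n)^C}{\sqrt n}.
$$
\end{Theorem}

\begin{proof}
Let $V={\rm span}\{x_1,\dots,x_k\}$. For $a\in S$, let $z_a\in V$ be the vector with $\inr{x_i,z_a}=2(r+1-l)s_{il}$ if $a=a_{il}$, and $\inr{x_i,z_a}=0$ if $a\notin\{a_{i1},\dots,a_{ir}\}$. Then $|z_S|^2\le4kr^3/\kappa=:R^2$. A perturbation of norm at most one changes each $\inr{x_i,z_a}$ by at most one, so the unit ball centred at $z_S$ lies in $K_S(1)$. Hence every pattern is $R$-admissible.

Apply Lemma~\ref{lem:regular} with $u=(R^2+2)\log n$, and then Theorem~\ref{thm:general}. The event on which regularity fails has probability at most $n^{-R^2-2}$, which is at most $1/n$ times the Gaussian probability of $\omega$.
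\end{proof}

\subsection{Sharing the first two transforms}
A search structure uses many independent hash functions. Let $T\subset S^{n-1}$ be a fixed finite set containing the data and the queries, with $\log|T|\le n^{1/2-\gamma}$ for some fixed $\gamma>0$. Apply Theorem~\ref{thm:conditional} with $u=2\log(n|T|)$ and take a union bound. With probability at least $1-n^{-2}$, a single draw of $(D_1,D_2)$ satisfies \eqref{eq:conditional} for all $x,y\in T$, with a relative error that tends to zero.

One may therefore compute $HD_2HD_1x$ once for each point and redraw only $D_3$. Every further hash value then costs one Hadamard transform, every further hash function costs $n$ random bits, and the exponent \eqref{eq:exponent} is attained on $T$.

\end{document}
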